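# Global objects of pronilpotent gerbes without vanishing of $H^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli proved that a pronilpotent gerbe on a topological space has a global object if there are enough acyclic coverings and all its graded pieces have zero $H^2$. We prove criteria on arbitrary sites that allow nonzero $H^2$. For adic gerbes with finite-dimensional $H^1$, a single nilpotent quotient decides whether a global object exists. For gerbes linear over a field, we determine exactly over which fields the nilpotent quotients decide. We also answer Yekutieli's question on really twisted symplectic deformations.

## 1. Background and results

### Setting

Let $X$ be a Grothendieck topos, for instance the sheaves on a space or a site. We also write $X$ for its final object. A *cover* is an epimorphism. A gerbe is *trivial* if it has a global object.

Following [Y1], with indices shifted by one, a *pronilpotent gerbe* is a gerbe $\mathcal G$ with sheaves of subgroups
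$$\operatorname{Aut}(x)=N_1(x)\supset N_2(x)\supset\cdots$$
for all local objects $x$. These must be compatible with restriction and with conjugation by local isomorphisms, and must satisfy
$$[N_1,N_p]\subset N_{p+1},\qquad \operatorname{Aut}(x)=\varprojlim \operatorname{Aut}(x)/N_p(x).$$

The quotients $N_p(x)/N_{p+1}(x)$ glue to an abelian sheaf $A_p$ on $X$. Let $\mathcal G_p=\mathcal G/N_p$ be the gerbe obtained by dividing the isomorphism sheaves by $N_p$ and stackifying. Let $T$ and $T_p$ be the sets of isomorphism classes in $\mathcal G(X)$ and $\mathcal G_p(X)$. Thus $T_1$ is a point.

Call an object $Y$ of the topos *good* if $H^1(Y,A_p)=0$ for all $p$. Our only local hypothesis is:

> **(L)** Every object has a cover by a good object.

Coproducts of good objects are good, so on a space it suffices to have a basis of good open sets. No condition on intersections or on higher cohomology is imposed.

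### What was known

For a single central extension, Theorems 4.6 and 4.17 of [Y1] give the obstructions to lifting isomorphisms and objects. Their versions in derived-functor cohomology on any site follow from Giraud's theory [Gi]. The difficulty lies in passing to the limit. There the best general result I know is the following.

**Theorem (Yekutieli [Y1, Theorem 6.10]).** *Let $\mathcal G$ be a pronilpotent gerbe on a topological space with enough acyclic coverings for its filtration. If all $H^1(X,A_p)$ vanish, any two global objects are isomorphic. If all $H^2(X,A_p)$ vanish, $\mathcal G$ is trivial.*

Having enough acyclic coverings implies (L).

In a related setting, Kim [Ki] and Hain [Ha] represent conjugacy classes of splittings of certain group extensions by affine schemes. Their kernels are prounipotent in characteristic zero. The positive half of Theorem C below could be deduced from their results in that setting.

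### What is new

The first theorem asks only that $H^2(X,A_p)$ die after $e$ steps of the filtration. Fix $e\ge0$ and suppose
$$[N_{e+1},N_q]\subset N_{q+e+1}\quad\text{for all }q. \tag{1}$$
This is automatic for $e=0$.

For $p\ge 2e+1$, the group $N_{p-e}/N_{p+1}$ is then abelian, and $N_{e+1}$ acts trivially on it. Given $y\in\mathcal G_{e+1}(X)$, the values of $N_{p-e}/N_{p+1}$ on local lifts of $y$ therefore glue to an abelian sheaf $(N_{p-e}/N_{p+1})_y$. It contains $A_p$.

**Theorem A.** *Assume (L) and (1). Let $n\ge 2e+1$, and let $x\in\mathcal G_n(X)$ have image $y\in\mathcal G_{e+1}(X)$. Suppose that*
$$H^2(X,A_p)\longrightarrow H^2\big(X,(N_{p-e}/N_{p+1})_y\big)$$
*is zero for all $p\ge n$. Then $\mathcal G$ has a global object with the same image as $x$ in $T_{n-e}$.*

Yekutieli's existence statement is contained in the case $e=0$, $n=1$. His uniqueness statement needs no local hypothesis at all (Lemma 1).

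The next two theorems make no assumption on $H^2$. They use a linear structure instead.

For a commutative ring $\Lambda$, call $\mathcal G$ **$\Lambda$-linear** if $\operatorname{Aut}(x)=(\mathfrak g(x),*)$, compatibly with restriction, in one of two ways:

* the $\mathfrak g(x)$ are sheaves of nonunital associative $\Lambda$-algebras, and $a*b=a+b+ab$; or
* $\mathbb Q\subset\Lambda$, the $\mathfrak g(x)$ are sheaves of Lie $\Lambda$-algebras, and $*$ is the Campbell–Hausdorff product.

We require that conjugation by local isomorphisms be by $\Lambda$-algebra isomorphisms. We also require that $N_p$ be an ideal $\mathfrak g_p$, with $\mathfrak g\mathfrak g_p+\mathfrak g_p\mathfrak g\subset\mathfrak g_{p+1}$ and $\mathfrak g=\varprojlim\mathfrak g/\mathfrak g_p$.

Let $(R,\mathfrak m,k)$ be a complete Noetherian local ring. An $R$-linear gerbe is **$R$-adic** if $\mathfrak g_p(x)=\mathfrak m^pL(x)$ for sheaves $L(x)$ of flat, $\mathfrak m$-adically complete associative or Lie $R$-algebras. We require $L(x)$ to be functorial in $x$, compatibly with restriction and with conjugation on $\mathfrak g$. Automorphisms of $x$ must act trivially on $L(x)/\mathfrak mL(x)$. These quotients then glue to a sheaf $\bar L$, and flatness gives
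$$A_p=\mathfrak m^p/\mathfrak m^{p+1}\otimes_k\bar L.$$
The gauge gerbe of a twisted Poisson or associative $R$-deformation of a variety [Y2] is $R$-adic, with $\bar L=\mathcal O_X$.

**Theorem B (finite determinacy).** *Let $\mathcal G$ be $R$-adic and satisfy (L), with $\dim_kH^1(X,\bar L)<\infty$. For every $p$ there is $\beta(p)\ge p$ such that*
$$\operatorname{im}(T\to T_p)=\operatorname{im}(T_{\beta(p)}\to T_p).$$
*In particular, $\mathcal G$ is trivial if and only if $\mathcal G_{\beta(1)}$ is trivial.*

This applies to every twisted deformation of every smooth proper variety. Yekutieli's theorem applies there only when $H^2(X,\mathcal O_X)=0$.

A field $K$ is *$\aleph_0$-complete* [PR] if every countable system of polynomial equations over $K$ has a solution whenever each finite subsystem does. Finite fields and uncountable algebraically closed fields are $\aleph_0$-complete [PR, Theorem 5]. Countably infinite fields are not: consider $(t-a)u_a=1$ for $a\in K$. Neither is $\mathbb R$: consider $t-j=u_j^2$ for $j\in\mathbb N$.

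**Theorem C.** *For a field $K$, the following are equivalent.*

1. *$K$ is $\aleph_0$-complete.*
2. *On every topos, a $K$-linear pronilpotent gerbe satisfying (L), with all $H^1(X,A_p)$ finite-dimensional, is trivial whenever all $\mathcal G_p$ are trivial.*
3. *Statement 2 holds on the torus $S^1\times S^1$ when every $A_p$ is the constant sheaf $K$.*

So the principle holds over $\mathbb C$ and $\mathbb F_q$, and fails over $\mathbb Q$, $\overline{\mathbb Q}$ and $\mathbb R$. Section 6 shows that (L) cannot be dropped from Theorems A–C, and that finiteness of $H^1$ cannot be dropped from B or C.

A twisted deformation is *really twisted* if its gauge gerbe is nontrivial. Question 7.8 of [Y1] asks whether an algebraic variety can have a really twisted symplectic deformation. It predicts that the canonical quantization of an abelian surface is an example. The answer is yes, but the prediction is false.

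**Theorem D.** *Let $X$ be an abelian variety over a field $K$ of characteristic zero, with the Zariski topology, and let $\pi$ be a Poisson bracket on $\mathcal O_X$.*

1. *If $K\supset\mathbb R$, as required in [Y2], the canonical twisted quantization of $(X,\pi)$ is not really twisted.*
2. *If $\dim X\ge2$, then for every $n\ge1$ there are twisted Poisson and associative $K[[\hbar]]$-deformations with first order bracket $\pi$ for which $\mathcal G_n$ is trivial and $\mathcal G_{n+1}$ is not.*

Part 2 also shows that $\beta(1)$ in Theorem B cannot be bounded in terms of $X$ and $\pi$. I do not settle the analogue of part 1 for K3 surfaces.

### Sources of the methods

Theorem A uses successive correction, as in Hensel's lemma and Bousfield's obstruction theory [Bo]. Section 3 adapts Kuranishi's method [GM] to gerbes with no given global object. Theorem B uses strong approximation [PP]. Popescu and Rond [PR] use $\aleph_0$-completeness in a similar role for approximation with constraints.

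Encoding equations by commutators goes back to Roman'kov; see [DLS]. The two parts of Theorem D are modelled on Besser's Frobenius-invariant paths [Be] and on Fedosov's construction [Fe].

## 2. Passing to the limit

We use the following standard consequences of [Gi, IV.3.4].

If $q<p$ and $N_q/N_p$ is abelian, the lifts of $z\in\mathcal G_q(X)$ to $\mathcal G_p$ form a gerbe with abelian band $(N_q/N_p)_z$. Its class in $H^2$ vanishes exactly when $z$ lifts. Such classes are natural in the band and in the topos. In particular there are maps
$$o_p:T_p\to H^2(X,A_p),\qquad o_p^{-1}(0)=\operatorname{im}(T_{p+1}\to T_p).$$

The nonempty fibres of $T_{p+1}\to T_p$ are the orbits of $H^1(X,A_p)$. Here the twist $z+\Theta$ of $z$ by an $A_p$-torsor $\Theta$ is characterized by the existence of an equivariant map $\Theta\to\operatorname{Isom}(z,z+\Theta)$.

The next lemma is a nonabelian form of the usual argument for derived inverse limits.

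**Lemma 1.**

1. *For $x,x'\in\mathcal G(Y)$ we have $\operatorname{Isom}_{\mathcal G}(x,x')=\varprojlim\operatorname{Isom}_{\mathcal G_p}(x,x')$.*
2. *If $Y$ is good, every isomorphism between the images of $x$ and $x'$ in $\mathcal G_p(Y)$ lifts to $\mathcal G(Y)$. Any two objects of $\mathcal G(Y)$, or of $\mathcal G_p(Y)$, are isomorphic.*
3. *Under (L), the map $T\to\varprojlim T_p$ is surjective.*

*Proof.* Statement 1 is local. Locally $x\cong x'$, and it becomes the completeness of $\operatorname{Aut}(x)$.

For statement 2, the lifts of an isomorphism from $\mathcal G_q$ to $\mathcal G_{q+1}$ form an $A_q$-torsor, which is trivial on $Y$. Lift step by step and use statement 1. Starting at $q=1$ gives the last assertion.

For statement 3, represent an element of the limit by objects $x_p\in\mathcal G_p(X)$. Choose isomorphisms from the image of $x_{p+1}$ to $x_p$. Let $\mathcal S(Y)$ be the groupoid of objects $x\in\mathcal G(Y)$ equipped with compatible isomorphisms from their images to all the $x_p|_Y$. This is a stack. By statement 1, there is exactly one isomorphism between any two objects of $\mathcal S(Y)$.

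If $Y$ is good and $x\in\mathcal G(Y)$, stepwise lifting gives $x$ such a compatible system. So $\mathcal S$ is locally nonempty by (L). Its local objects glue along their unique isomorphisms. ∎

**Proof of Theorem A.** Put $x_n=x$. Suppose we have $x_p\in\mathcal G_p(X)$ over $y$, with $p\ge n$. Let $z$ be its image in $\mathcal G_{p-e}(X)$.

Every local lift of $x_p$ to $\mathcal G_{p+1}$ is a local lift of $z$. This gives a morphism between the two gerbes of lifts, which induces the inclusion $A_p\subset(N_{p-e}/N_{p+1})_y$ on bands. The obstruction to lifting $z$ to $\mathcal G_{p+1}$ is therefore the image of $o_p(x_p)$, which is zero.

We obtain $x_{p+1}$ with the same image as $x_p$ in $T_{p-e}$. It lies over $y$ because $p-e\ge e+1$. For each $q$, the image of $x_p$ in $T_q$ is constant for $p\ge\max(n,q+e)$. These stable values form an element of $\varprojlim T_q$, and Lemma 1(3) finishes the proof. ∎

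## 3. Equations for global objects

In this section $\mathcal G$ is $\Lambda$-linear and satisfies (L).

### Descent data

Choose a good cover $U\to X$ with an object $x\in\mathcal G(U)$. Choose a good cover $(s,t):V\to U\times U$. Think of points of $V$ as edges between points of $U$, and choose a good cover $W$ of the object of triangles $(v_{01},v_{12},v_{02})$ in $V^3$.

Call an isomorphism $g:s^*x\to t^*x$ over $V$ a *cocycle* if $g_{02}^{-1}g_{12}g_{01}=1$ on $W$.

A cocycle descends to $U\times U$. Indeed, if two edges $v,v'$ have the same endpoints, choose locally a loop $w$ at their source. The triangles $(w,v,v)$ and $(w,v,v')$ give $g(v)=g(v)g(w)=g(v')$.

So cocycles are exactly descent data on $x$, and they define global objects. The same holds in $\mathcal G_p$. By Lemma 1(2), every global object of $\mathcal G_p$ becomes isomorphic to $x$ on $U$, and hence comes from a cocycle.

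The same argument shows that the complex
$$A_p(U)\xrightarrow{d}A_p(V)\xrightarrow{d}A_p(W) \tag{2}$$
has middle cohomology $H^1(X,A_p)$, since every $A_p$-torsor is trivial on $U$.

Let $x_0$ be the pullback of $x$ to $W$ along the initial vertex, and put
$$C^0=\mathfrak g(x)(U),\qquad C^1=\mathfrak g(s^*x)(V),\qquad C^2=\mathfrak g(x_0)(W).$$
Filter these by the submodules $F^p$ of sections of $\mathfrak g_p$. By Lemma 1, they are complete, $C^i/F^p$ is the corresponding automorphism group in $\mathcal G_p$, and the graded pieces are the terms of (2).

Choose $\gamma:s^*x\to t^*x$ over $V$, using Lemma 1(2). Write a general isomorphism as $g=\gamma a$ with $a\in C^1$, and put $\Phi(a)=g_{02}^{-1}g_{12}g_{01}\in C^2$. Explicitly,
$$\Phi(a)=a_{02}^{-1}*c*(\gamma_{01}^{-1}a_{12}\gamma_{01})*a_{01},\qquad c=\gamma_{02}^{-1}\gamma_{12}\gamma_{01}. \tag{3}$$
The elements $a_{02}$, $\gamma_{01}^{-1}a_{12}\gamma_{01}$ and $a_{01}$ depend $\Lambda$-linearly on $a$. Since $\mathfrak g\mathfrak g_p+\mathfrak g_p\mathfrak g\subset\mathfrak g_{p+1}$,
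$$\Phi(a+b)\equiv\Phi(a)+d\bar b\pmod{F^{p+1}}\qquad\text{for }b\in F^pC^1, \tag{4}$$
where $\bar b$ is the class of $b$ in $A_p(V)$.

An element $u\in C^0$ acts by $g\mapsto(t^*u)\,g\,(s^*u)^{-1}$. This conjugates $\Phi$ and replaces a descent datum by an isomorphic one. If $u\in F^p$, it changes $a$ by $d\bar u$ modulo $F^{p+1}$.

### Elimination

A *splitting* consists of a direct sum decomposition of filtered modules $C^1=B\oplus H\oplus E$ and a filtered linear map $\sigma:C^2\to E$ such that, for every $p$,
$$\operatorname{gr}^pB=\operatorname{im}d,\qquad \operatorname{gr}^p(B\oplus H)=\ker d,\qquad \operatorname{gr}(\sigma)\circ d=\mathrm{id}\ \text{ on }\operatorname{gr}^pE.$$
In particular $\operatorname{gr}^pH\cong H^1(X,A_p)$.

Suppose a splitting is given. For $h\in H$ define
$$\Psi_h:E\to E,\qquad \Psi_h(\varepsilon)=\varepsilon-\sigma\Phi(h+\varepsilon).$$
By (4), elements congruent modulo $F^p$ have images congruent modulo $F^{p+1}$. So $\Psi_h$ has a unique fixed point $\varepsilon(h)$. Its class is the unique fixed point in $E/F^p$, and equals the class of the iterate $\Psi_h^p(0)$. Put
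$$\kappa(h)=\Phi(h+\varepsilon(h)).$$

Modulo $F^p$, both $\varepsilon(h)$ and $\kappa(h)$ depend only on $h$ modulo $F^p$. If $\kappa(h)\in F^p$, then $h+\varepsilon(h)$ gives a cocycle in $\mathcal G_p$, and so a class $[h]_p\in T_p$. If $\kappa(h)=0$, it gives an element of $T$ with images $[h]_p$.

**Lemma 2.** *Every element of $T_p$ equals $[h]_p$ for some $h\in H$ with $\kappa(h)\in F^p$.*

*Proof.* Represent the element by $a\in C^1$ with $\Phi(a)\in F^p$. If the $B$-component of $a$ lies in $F^q$, the action of a suitable element of $F^qC^0$ moves it into $F^{q+1}$. After finitely many steps this component lies in $F^p$, and we may discard it.

Thus we may assume $a=h+\varepsilon$ with $h\in H$ and $\varepsilon\in E$. Since $\sigma\Phi(a)\in F^p$, the element $\varepsilon$ is fixed by $\Psi_h$ modulo $F^p$. Hence $\varepsilon\equiv\varepsilon(h)$ modulo $F^p$. ∎

## 4. Proof of Theorem B

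We use the strong approximation theorem of Pfister and Popescu ([PP]; see [Ro, Theorem 3.16]):

> Let $R$ be a complete Noetherian local ring, and let $f$ be a finite family in $R[[t_1,\dots,t_r]]$. For every $p$ there is $\beta(p)\ge p$ with the following property. If $\tau\in\mathfrak m^{\oplus r}$ and $f(\tau)\equiv0$ modulo $\mathfrak m^{\beta(p)}$, then $f(\tau')=0$ for some $\tau'\in\mathfrak m^{\oplus r}$ congruent to $\tau$ modulo $\mathfrak m^p$.

We will construct a splitting and show that $\kappa$ is given by power series in finitely many variables. We may assume $\mathfrak m\ne0$.

**Step 1: the modules are topologically free.** For a set $I$, let $R\langle I\rangle=\varprojlim(R/\mathfrak m^p)^{(I)}$. Filter it by the submodules of families with all entries in $\mathfrak m^p$.

Let $Y$ be good, and let $L=L(x')$ for an object $x'$ over $Y$. Filter $L(Y)$ by $F^p=(\mathfrak m^pL)(Y)$ for $p\ge0$. Sections of $L/\mathfrak m^pL$ lift step by step to $L$, because all $H^1(Y,A_q)$ vanish and $L$ is complete. So $L(Y)$ is complete, and
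$$\operatorname{gr}^pL(Y)=\mathfrak m^p/\mathfrak m^{p+1}\otimes_k\bar L(Y).$$
Lifting any $k$-basis of $\bar L(Y)$, indexed by $I$, gives a filtered map $R\langle I\rangle\to L(Y)$. It is bijective on graded pieces, hence a filtered isomorphism.

**Step 2: a splitting exists.** Put $M^1=L(s^*x)(V)$ and $M^2=L(x_0)(W)$, so that $C^i=F^1M^i$. The complex (2) is $\mathfrak m^p/\mathfrak m^{p+1}$ tensored with
$$\bar L(U)\to\bar L(V)\to\bar L(W).$$
Write $\bar L(V)=\bar B\oplus\bar H\oplus\bar E$, where $\bar B=\operatorname{im}d$ and $\bar B\oplus\bar H=\ker d$. Then $\bar H$ has finite dimension $r=\dim_kH^1(X,\bar L)$.

Lift bases of the three summands to $M^1$, and call the lifted basis of $\bar H$ $h_1,\dots,h_r$. By Step 1 this decomposes $M^1$, and hence $C^1$, with $H=\bigoplus_a\mathfrak m h_a$.

The image under $d$ of the basis of $\bar E$ is linearly independent. Extend it to a basis of $\bar L(W)$ and lift, obtaining $M^2\cong R\langle I\rangle$. Define $\sigma:M^2\to M^1$ by sending the lift of $d\bar b$ to the lift of $\bar b$, for each basis vector $\bar b$ of $\bar E$, and the other basis vectors to zero. Restricting to $F^1$ gives a splitting.

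**Step 3: the equations are power series.** Let $S=R[[t_1,\dots,t_r]]$, with maximal ideal $\mathfrak n$, and put
$$M^i_S=\varprojlim\,(M^i/F^p)\otimes_RS/\mathfrak n^p.$$
In particular $M^2_S=S\langle I\rangle$.

The three linear maps in (3) are defined on all of $M^1$, by functoriality of $L$. Modulo $\mathfrak m$ they are the face maps of $\bar L$. These maps, the product of $M^2$, the decomposition of $M^1$ and the map $\sigma$ all extend $S$-linearly. So (3) defines a map $F^1M^1_S\to F^1M^2_S$, which again satisfies (4).

Apply the fixed point construction over $S$ to $h=\sum t_ah_a$. It gives an element $\kappa(h)=(f_i)_{i\in I}$ with $f_i\in S$. For $\tau\in\mathfrak m^{\oplus r}$, the substitution $t\mapsto\tau$ is continuous and commutes with every operation used. Therefore
$$\kappa\Big(\sum_a\tau_ah_a\Big)=(f_i(\tau))_{i\in I}.$$

**Step 4: approximation.** Since $S$ is Noetherian, finitely many of the $f_i$ generate the ideal generated by all of them. Let $\beta$ be the approximation function of this finite family.

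By Lemma 2, an element of $T_{\beta(p)}$ is represented by some $\tau$ with all $f_i(\tau)\in\mathfrak m^{\beta(p)}$. Choose an exact solution $\tau'\equiv\tau$ modulo $\mathfrak m^p$. It defines an element of $T$ with the same image in $T_p$. This proves one inclusion of the two images, and the other is clear. The last assertion is the case $p=1$. ∎

## 5. Proof of Theorem C

**1 implies 2.** A complete filtered vector space is isomorphic to the product of its graded pieces. So a splitting can be chosen one degree at a time, with $H\cong\prod_pH^1(X,A_p)$. Choose coordinates on each factor. There are countably many in all, and $H/F^p$ involves finitely many.

Modulo $F^p$, the map $\kappa$ is obtained by finitely many linear and bilinear operations, by (3) and the congruence $\varepsilon(h)\equiv\Psi_h^p(0)$. It is therefore a polynomial map $H/F^p\to C^2/F^p$. Its coefficients span a finite-dimensional space, so the condition $\kappa(h)\in F^p$ is a finite polynomial system $\Sigma_p$ over $K$.

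If every $\mathcal G_p$ is trivial, every $\Sigma_p$ is solvable by Lemma 2. A solution of $\Sigma_p$ solves $\Sigma_q$ for $q\le p$. By $\aleph_0$-completeness there is a common solution $h$. Then $\kappa(h)=0$, so $\mathcal G$ is trivial.

**2 implies 3** trivially. The following proposition shows that **3 implies 1**.

**Proposition 3.** *Let $\Sigma$ be a countable polynomial system over a field $K$. There is a $K$-linear pronilpotent gerbe on $S^1\times S^1$, with every $A_p$ the constant sheaf $K$, such that:*

* *$\mathcal G$ is trivial if and only if $\Sigma$ is solvable;*
* *all $\mathcal G_p$ are trivial if and only if every finite subsystem of $\Sigma$ is solvable.*

*Proof.* Introducing a variable for each monomial changes neither solvability nor finite solvability. So we may assume that the unknowns are $t_1,t_2,\dots$ and that each equation has the form $\sum_{i,j\ge0}c_{ij}t_it_j=0$, with $t_0=1$.

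Let $V_0$ be the product of copies of $K$ with coordinates $\xi_i,\eta_i$ for $i\ge0$. Let $b_1,b_2,\dots$ enumerate the bilinear forms
$$\xi_0\otimes\xi_i,\qquad \eta_i\otimes\eta_0,\qquad \xi_0\otimes\eta_i-\xi_i\otimes\eta_0\qquad(i\ge1),$$
together with the form $\sum c_{ij}\,\xi_i\otimes\eta_j$ for each equation.

Let $Z$ be the product of copies of $K$ with coordinates $z_1,z_2,\dots$. Give $\mathfrak e=V_0\times Z$ the product
$$(v,z)(w,z')=\big(0,(b_l(v,w))_l\big).$$
It is associative because all triple products vanish. The map $(\xi_0,\eta_0):(\mathfrak e,*)\to K^2$ is a surjective group homomorphism. Pulling back along $\mathbb Z^2\to K^2$ gives an extension
$$1\to P\to\Gamma\to\mathbb Z^2\to1.$$

Order the coordinates of $P$ in a sequence so that each $z_l$ comes after the finitely many coordinates that occur in $b_l$. Let $P_p\subset P$ be the subspace on which the first $p-1$ coordinates vanish. Then
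$$P=\varprojlim P/P_p,\qquad P_p/P_{p+1}=K,\qquad \mathfrak eP_p+P_p\mathfrak e\subset P_{p+1}.$$

Regard $\Gamma$ as discrete. Let $\mathcal G$ be the gerbe of $\Gamma$-torsors lifting the $\mathbb Z^2$-torsor $\mathbb R^2\to S^1\times S^1$. Its automorphism sheaves are locally constant with fibre $P$. The $P_p$ make it a $K$-linear pronilpotent gerbe with $A_p=K$. Completeness holds because, on a locally connected space, forming constant sheaves commutes with inverse limits. Condition (L) holds because discs are good.

The gerbe $\mathcal G$ is trivial exactly when the two generators of $\mathbb Z^2$ have commuting lifts to $\Gamma$. The same holds for $\mathcal G_p$ and $\Gamma/P_p$.

Let $v,w$ be the $V_0$-components of two lifts, so that $(\xi_0,\eta_0)$ takes the values $(1,0)$ on $v$ and $(0,1)$ on $w$. The lifts commute exactly when $b_l(v,w)=b_l(w,v)$ for all $l$. For the first three families of forms, these equations say
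$$\xi_i(w)=0,\qquad \eta_i(v)=0,\qquad \eta_i(w)=\xi_i(v).$$
The remaining equations then say that $t_i=\xi_i(v)$ solves $\Sigma$.

Commuting in $\Gamma/P_p$ imposes only the equations for which $z_l$ is among the first $p-1$ coordinates. These finite sets of equations exhaust the whole set. Both assertions follow. ∎

## 6. The hypotheses are needed

**Condition (L).** Let $X=\mathbb R^2$, let $C$ be a circle in it, and fix $o\in C$. Choose increasing closed arcs $Z_p$ with union $C\setminus\{o\}$. Put $A_p=\ker(K_X\to K_{Z_p})$. Then $H^i(X,A_p)=0$ for all $i$ and $p$.

The product $A=\prod A_p$ is a subsheaf of the constant sheaf with fibre $\Pi=\prod_pK$, and equals it off $C$. An open set that meets $C$ meets almost all $Z_p$. So the stalks of $A$ along $C$ lie in $\Pi_0=\bigoplus_pK$.

Hence $Q=\Pi_X/A$ is supported on $C$, and it surjects onto the constant sheaf $\Pi/\Pi_0$ on $C$. Since $C$ has cohomological dimension one,
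$$H^2(X,A)\cong H^1(C,Q)\twoheadrightarrow\Pi/\Pi_0\neq0.$$
A nonzero class gives a nontrivial $K$-linear pronilpotent gerbe, filtered by $\prod_{q\ge p}A_q$. All its quotients $\mathcal G_p$ are trivial. So (L) cannot be dropped from Theorem A or C.

For Theorem B, take the étale topos of $\mathbb F_q$, with $R=\mathbb Z_\ell$. Let $L$ be the constant sheaf on the discrete group $\mathbb Z_\ell$, with zero product. Then $H^1(X,\bar L)=\mathbb F_\ell$ and $H^2(X,\bar L)=0$, but $H^2(X,\ell L)\cong\mathbb Q_\ell/\mathbb Z_\ell\ne0$.

**Finiteness of $H^1$.** Let $R=K[[\hbar]]$ and $M=R\langle\{1,2,\dots\}\rangle$, with zero product. Let $D$ multiply the $i$-th coordinate by $\hbar^i$. On the torus, take the local system $L$ with fibre $M$ and monodromies $1+D$ and $1$. Gerbes banded by $\hbar L$ are classified by
$$H^2(X,\hbar L)=\hbar M/D\hbar M.$$

The class of $(\hbar^{i+1})_i$ vanishes modulo every power of $\hbar$. It is nonzero because $(\hbar,\hbar,\dots)\notin M$. So Theorems B and C fail without finiteness, over every field.

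## 7. Proof of Theorem D

We use the following facts about an abelian variety [Se, Chapter VII]: $H^*(X,\mathcal O_X)$ is the exterior algebra on $H^1(X,\mathcal O_X)$, and $H^1(X,\mathcal O_X)=\operatorname{Ext}(X,\mathbb G_a)$. In particular, multiplication by $2$ acts on $H^i(X,\mathcal O_X)$ by $2^i$.

For gauge gerbes we have $A_p=\hbar^p\mathcal O_X$, so affine open sets are good and (L) holds.

### Part 1

**Proposition 4.** *Let $\mathcal G$ be a pronilpotent gerbe on a space $X$, satisfying (L). Let $f:X\to X$ be continuous, and let $\varphi:\mathcal G\to f_*\mathcal G$ be a morphism of stacks that preserves the filtrations. Suppose that, for all $p$, the induced map $\varphi-1$ is injective on $H^2(X,A_p)$ and surjective on $H^1(X,A_p)$. Then $\mathcal G$ is trivial.*

*Proof.* The morphism $\varphi$ acts on each $T_p$, compatibly with obstruction classes and twisting. Suppose $x\in T_p$ is fixed. Then $o_p(x)$ is fixed, hence zero.

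Choose a lift $z\in T_{p+1}$. We have $\varphi z=z+h$ for some $h\in H^1(X,A_p)$. Solve $(1-\varphi)u=h$. Then $z+u$ is a fixed lift of $x$. Starting from $T_1$, we get an element of $\varprojlim T_p$, and Lemma 1(3) applies. ∎

Let $\mathbf A$ be the twisted Poisson deformation generated by $(\mathcal O_X[[\hbar]],\hbar\pi)$. The canonical quantization is $\mathbf B=\operatorname{tw.quant}(\mathbf A)$. We need two facts from [Y2].

* On equivalence classes, $\operatorname{tw.quant}$ commutes with étale pullback and with homomorphisms of parameter algebras [Y2, §0.10].
* A twisted deformation is described by a polydifferential descent datum on an affine covering. Étale pullback and change of parameters are performed on this datum [Y2, §§0.7–0.8].

Let $f$ be multiplication by $2$, which is étale. The bivector $\pi$ is translation invariant, so its pullback along $f$ is $\pi/4$. Therefore pullback along $f$, followed by $\hbar\mapsto4\hbar$, fixes the class of $\mathbf A$. By the first fact, it fixes the class of $\mathbf B$.

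By the second fact, the maps
$$\sum\hbar^pa_p\longmapsto\sum4^p\hbar^pf^*a_p$$
intertwine the local star products, gluing isomorphisms and inner gauge elements of $\mathbf B$ with those of its transform. They thus define a morphism from the gauge gerbe $\mathcal G$ of $\mathbf B$ to $f_*$ of the gauge gerbe of the transform.

Compose this morphism with a twisted gauge equivalence from the transform to $\mathbf B$. Such an equivalence induces the identity on each $\hbar^p\mathcal O_X$. We obtain $\varphi:\mathcal G\to f_*\mathcal G$, acting on $A_p$ by $4^pf^*$. On $H^i(X,A_p)$ it acts by the scalar $2^{2p+i}\ne1$. Proposition 4 shows that $\mathcal G$ is trivial. ∎

### Part 2

**Notation.** Let $g=\dim X$. Let $\rho:X^\natural\to X$ be the universal vector extension, a commutative algebraic group extending $X$ by $\mathbb G_a^g$. Put $\mathcal P=\rho_*\mathcal O_{X^\natural}$.

Let $\delta_1,\dots,\delta_g$ be a basis of the invariant vector fields along the fibres. On an affine open set $U$ we have $\mathcal P|_U=\mathcal O_U[u_1,\dots,u_g]$, with $\delta_a=\partial/\partial u_a$. For $\lambda\in K^g$, the sheaf
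$$\Theta_\lambda=\{w\in\mathcal P:\delta_aw=\lambda_a\text{ for all }a\}$$
is an $\mathcal O_X$-torsor. The map $\lambda\mapsto[\Theta_\lambda]$ is an isomorphism $K^g\to H^1(X,\mathcal O_X)$. Let $\theta_1,\dots,\theta_g$ be the image of the standard basis.

Lift $\pi$ to an invariant bivector $\tilde\pi$ on $X^\natural$. Invariant vector fields on $X^\natural$ commute. So $\mathcal B=\mathcal P[[\hbar]]$ carries the Poisson bracket $\hbar\tilde\pi$, and also the Moyal product with first order bracket $\tilde\pi$.

Fix either structure, and write $[\,,]$ for the Poisson bracket or the commutator. The $\delta_a$ are derivations of this structure. Hence the Lie algebra $(\bigoplus K\delta_a)\ltimes\hbar\mathcal B$ acts on $\mathcal B$ by derivations.

**The gerbe.** Let $\mathcal S$ be the sheaf of tuples $\ell=(\ell_1,\dots,\ell_g)$ with $\ell_a\in\delta_a+\hbar\mathcal B$ and
$$[\ell_1,\ell_2]=\hbar^n,\qquad [\ell_a,\ell_b]=0\ \text{ for all other }a<b.$$
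Over $U$ it has the section $\ell^U=(\delta_1-\hbar^nu_2,\delta_2,\dots,\delta_g)$. The group $\exp(\hbar\mathcal B)$ acts on $\mathcal S$ by the adjoint action, and for $w\in\mathcal P$,
$$\exp(\hbar^pw)\cdot\ell_a\equiv\ell_a-\hbar^p\delta_aw\pmod{\hbar^{p+1}}. \tag{5}$$

Suppose two sections of $\mathcal S$ satisfy $\ell'_a\equiv\ell_a+\hbar^p\alpha_a$ modulo $\hbar^{p+1}$. The defining equations give $\delta_a\alpha_b=\delta_b\alpha_a$. Over an affine open set, the polynomial Poincaré lemma gives $w$ with $\alpha_a=-\delta_aw$. By (5) and successive approximation, for any such $w$ there is an element congruent to $\exp(\hbar^pw)$ modulo $\hbar^{p+1}$ that carries $\ell$ to $\ell'$.

In particular the action is locally transitive, so the quotient stack $\mathcal G=[\mathcal S/\exp(\hbar\mathcal B)]$ is a gerbe.

**The deformation.** For a local section $\ell$ of $\mathcal S$, define the subalgebra
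$$\mathcal D_\ell=\{b\in\mathcal B:[\ell_a,b]=0\text{ for all }a\}.$$
For $\ell=\ell^U$, it is the kernel of the operator $D=\delta_1-\hbar^n[u_2,\cdot\,]$ on $\mathcal B'=\mathcal O_U[u_1][[\hbar]]$. The map
$$\mathcal B'\to\mathcal O_U[[\hbar]]\oplus\mathcal B',\qquad b\mapsto(b|_{u_1=0},Db)$$
is bijective modulo $\hbar$, hence bijective. So $\mathcal D_\ell\cong\mathcal O_U[[\hbar]]$ as a sheaf of $K[[\hbar]]$-modules, and its reduction modulo $\hbar$ is $\mathcal O_U\subset\mathcal P|_U$. It is thus a deformation of $\mathcal O_U$ with first order bracket $\pi$.

By local transitivity, every $\mathcal D_\ell$ is such a deformation. Morphisms of $\mathcal G$ induce gauge transformations between them. The automorphism sheaf of $\ell$ is $\exp(\hbar\mathcal D_\ell)$, acting on $\mathcal D_\ell$ by inner gauge transformations. So $\ell\mapsto\mathcal D_\ell$ defines a twisted deformation with gauge gerbe $\mathcal G$, and
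$$N_p(\ell)=\operatorname{Aut}(\ell)\cap\exp(\hbar^p\mathcal B).$$

**One obstructed object.** Take an affine covering $\{U_i\}$ with fibre coordinates $u^i_a$. By (5) there are isomorphisms $\gamma_{ij}:\ell^{U_i}\to\ell^{U_j}$ with
$$\gamma_{ij}\equiv\exp\big(\hbar^nu_1^i(u_2^j-u_2^i)\big)\pmod{\hbar^{n+1}}.$$
Then
$$\gamma_{ik}^{-1}\gamma_{jk}\gamma_{ij}\equiv\exp\big(\hbar^n(u_1^j-u_1^i)(u_2^k-u_2^j)\big)\pmod{\hbar^{n+1}}.$$
So the $\gamma_{ij}$ define an element $x\in T_n$, and $o_n(x)=\pm\hbar^n\,\theta_1\cup\theta_2\ne0$.

**Every object is obstructed.** For $p\ge1$ and $\lambda\in K^g$, the translation $\tau(\ell)=\ell-\hbar^p\lambda$ commutes with the action on $\mathcal S$. It defines an automorphism of $\mathcal G$ that is the identity on every $A_q$. Hence it preserves $o_n$.

For a local section $w$ of $\Theta_\lambda$, formula (5) gives a local isomorphism $\ell\to\tau\ell$ congruent to $\exp(\hbar^pw)$ modulo $\hbar^{p+1}$. This isomorphism is unique modulo $N_{p+1}$. In $\mathcal G_{p+1}$ it is natural in $\ell$, because $\exp(\hbar^pw)$ is central modulo $\hbar^{p+1}$.

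We obtain an equivariant map $\Theta_\lambda\to\operatorname{Isom}(z,\tau z)$ for every $z\in\mathcal G_{p+1}(X)$. Thus $\tau$ acts on $T_{p+1}$ as twisting by $[\Theta_\lambda]$.

These classes exhaust $H^1(X,A_p)$. By induction on $p$, the group generated by all the translations acts transitively on each nonempty $T_p$. Therefore $o_n$ is constant on $T_n$, with nonzero value. So $T_n\ne\emptyset$ and $T_{n+1}=\emptyset$. ∎
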